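\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dr}{\,\mathrm{d}r}
\newcommand{\dtau}{\,\mathrm{d}\tau}
\newcommand{\pb}{\partial_{\mathcal P}\Omega_T}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\subjclass[2020]{35A01, 35B45, 35K61, 35K86, 49J40}

\begin{document}
\title[The bounded slope condition for time-dependent data]{The bounded slope condition for parabolic equations with time-dependent integrands and boundary values}
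\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Cauchy-Dirichlet problem
\[
\partial_t u-\Div\big(D_\xi f(t,Du)\big)=0 \ \text{ in } \Omega_T, \qquad u=g \ \text{ on } \pb,
\]
on a bounded convex domain, where $f$ is integrable in time and convex in the gradient variable, and $g$ satisfies the bounded slope condition at each time. We prove that there is a unique solution with bounded spatial gradient if the lateral values move with speed at most $\lambda\in L^1(0,T)$ and $f(t,\cdot)-\lambda(t)\Phi$ is convex for some convex function $\Phi$ without asymptotes. For time-independent integrands and data that are Lipschitz in time, the absence of asymptotes is necessary and sufficient for general solvability. For superlinear integrands it also suffices that $f$ and $g$ are Lipschitz in time, and in neither case can a weaker modulus of continuity be allowed.
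\end{abstract}

\maketitle

\section{Introduction and results}

The Hilbert-Haar theory provides a Lipschitz continuous minimizer of $\int_\Omega f(Dv)\dx$ for every convex function $f\colon\R^n\to\R$, as soon as the boundary values satisfy the bounded slope condition (Definition~\ref{def:bsc}); see \cite[Chapter 1]{Giusti}. No growth or ellipticity assumption is needed. B\"ogelein, Duzaar, Marcellini and Signoriello \cite{BDMS} proved the corresponding theorem for the gradient flow, and Sch\"atzler and Siltakoski \cite{SS} extended it to integrands $f(t,\xi)$ that are only integrable in time. Both proofs use affine barriers and require the lateral boundary values to be independent of time. For a one-sided condition and for lower-order terms we refer to \cite{BS} and \cite{RSS}.

Moving boundary values were treated by B\"ogelein, Duzaar and Treu \cite{BDT}, at the price of several structural assumptions. Their integrand is independent of time and, outside a ball, uniformly convex and of class $C^{1,1}$. The domain is uniformly convex. Moreover, both the boundary values and the slopes of the affine functions in the bounded slope condition are Lipschitz continuous in time. Some assumption on $f$ is unavoidable, since for $f\equiv0$ a solution cannot move at all.

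Our aim is to identify this assumption, and to prove one existence theorem that contains those of \cite{SS} and \cite{BDT}. Throughout, $\Omega\subset\R^n$, $n\ge1$, is open, bounded and convex, and $T\in(0,\infty)$. We write $\Omega_T:=\Omega\times(0,T)$ and $\pb:=(\overline\Omega\times\{0\})\cup(\partial\Omega\times[0,T])$, and we study
\begin{equation}\label{eq:pde}
\left\{
\begin{array}{ll}
\partial_t u-\Div\big(D_\xi f(t,Du)\big)=0 & \text{in }\Omega_T,\\[3pt]
u=g & \text{on }\pb.
\end{array}\right.
\end{equation}
As in \cite{SS}, the integrand $f\colon[0,T]\times\R^n\to\R$ satisfies
\begin{equation}\label{eq:f}
\left\{
\begin{array}{l}
f(t,\cdot)\text{ is convex for a.e. }t\in[0,T],\\[3pt]
f(\cdot,\xi)\in L^1(0,T)\text{ for every }\xi\in\R^n.
\end{array}\right.
\end{equation}
For the datum $g\in C^0(\pb)$ we assume that, with some $Q>0$,
\begin{equation}\label{eq:g}
\left\{
\begin{array}{l}
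u_o:=g(\cdot,0)\text{ is $Q$-Lipschitz on }\overline\Omega,\\[3pt]
\text{each }g(\cdot,t)|_{\partial\Omega}\text{ satisfies the bounded slope condition with constant }Q.
\end{array}\right.
\end{equation}
The slopes may depend on $t$ in an arbitrary way. The motion of the lateral values is measured by
\[
\omega_g(s,t):=\max_{x\in\partial\Omega}|g(x,t)-g(x,s)|.
\]

\begin{definition}[Lipschitz solutions]\label{def:sol}
A function $u\in C^0(\overline{\Omega_T})$ is a \emph{Lipschitz solution} of \eqref{eq:pde} if $Du\in L^\infty(\Omega_T,\R^n)$, $u=g$ on $\pb$, and there is a flux $\sigma\in L^1(\Omega_T,\R^n)$ such that
\[
\sigma\in\partial_\xi f(t,Du)\ \text{ a.e. in }\Omega_T
\qquad\text{and}\qquad
\partial_tu=\Div\sigma\ \text{ in }\mathcal D'(\Omega_T).
\]
\end{definition}

Here $\partial_\xi f$ is the subdifferential. Lipschitz solutions are variational solutions in the sense of \cite{SS,BDT}, and in the setting of \cite{SS} the two notions coincide (Lemma~\ref{lem:variational}). Definition~\ref{def:sol} has the advantage that it remains meaningful when $g$ has no time derivative in $L^2$.

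We say that a convex function $\Phi\colon\R^n\to\R$ \emph{has an asymptote} if there are a unit vector $\nu$ and $a\in\R$ such that $s\mapsto\Phi(s\nu)-as$ is bounded on $[0,\infty)$. Superlinear functions, that is, those with $\Phi(\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$, have no asymptotes. Examples are $\sum_i|\xi_i|^{p_i}$ with $p_i>1$, $\max_i\xi_i^2$, $|\xi|\log(1+|\xi|)$ and $\exp(|\xi|^2)$. The function $|\xi|-\log(1+|\xi|)$ has linear growth and no asymptotes, whereas $\sqrt{1+|\xi|^2}$ has asymptotes. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:f} and \eqref{eq:g}. Let $0\le\lambda\in L^1(0,T)$, and let $\Phi\colon\R^n\to\R$ be a convex function without asymptotes, such that
\begin{equation}\label{eq:main}
\left\{
\begin{array}{l}
\omega_g(s,t)\le\int_s^t\lambda(\tau)\dtau\ \text{ for }0\le s\le t\le T,\\[3pt]
f(t,\cdot)-\lambda(t)\Phi\ \text{ is convex for a.e. }t\in[0,T].
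\end{array}\right.
\end{equation}
Then \eqref{eq:pde} has a unique Lipschitz solution $u$, and
\[
\|Du\|_{L^\infty(\Omega_T,\R^n)}\le Q+S .
\]
Here $S\ge0$ is any number such that, whenever $|\xi|\le Q$ and $|\nu|=1$, the function $\varphi(s):=\Phi(\xi+s\nu)$ satisfies
\begin{equation}\label{eq:S}
\varphi(0)-\varphi(S)+S\varphi_+'(S)\ge\|\lambda\|_{L^1(0,T)}
\quad\text{or}\quad
\varphi_+'(S)-\varphi_-'(0)\ge\diam\Omega .
\end{equation}
Such a number exists. If $\Phi$ is superlinear, it can be chosen depending only on $\Phi$, $Q$ and $\diam\Omega$.
\end{theorem}

By uniqueness, the theorem extends to $T=\infty$ if its hypotheses hold on every bounded time interval. For $\lambda=0$ there is no condition on $f$ beyond \eqref{eq:f} and we may take $S=0$. This is the main theorem of \cite{SS}, with the same gradient bound. If $f$ is independent of time and $\omega_g(s,t)\le K|t-s|$, we may take $\lambda=K$ and $\Phi=f/K$. This gives the existence theorem of \cite{BDT} for every superlinear convex integrand and every bounded convex domain, with no regularity of the slopes. The proof also yields a modulus of continuity in time, see \eqref{eq:time}. In particular, $u$ is $\frac12$-H\"older continuous in time if $f$ is bounded on bounded sets.

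The condition on $\Phi$ cannot be weakened.

\begin{theorem}\label{thm:iff}
For a convex integrand $f\colon\R^n\to\R$ the following are equivalent.
\begin{enumerate}
\item[(i)] $f$ has no asymptotes.
\item[(ii)] Problem \eqref{eq:pde} has a Lipschitz solution for every bounded convex domain $\Omega$, every $T$, and every $g$ that satisfies \eqref{eq:g} and $\omega_g(s,t)\le K|t-s|$ for some $K>0$.
\item[(iii)] Problem \eqref{eq:pde} has a Lipschitz solution whenever $\Omega$ is a rotated unit cube, $T=1$ and $g(x,t)=-\Lambda t$ with $\Lambda>0$.
\end{enumerate}
\end{theorem}

In \eqref{eq:main} the functions $f(t,\cdot)$ share a convex part, and the boundary values are absolutely continuous in time. Each of these requirements can be traded for another assumption. By a \emph{modulus} we mean a continuous, concave, non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$.

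\begin{theorem}\label{thm:variants}
Assume \eqref{eq:f} and \eqref{eq:g}. Then \eqref{eq:pde} has a unique Lipschitz solution in each of the following cases.
\begin{enumerate}
\item[(a)] $f\ge0$, $f(0,\cdot)$ is superlinear, and there is $K>0$ such that for all $s,t,\xi$
\[
|f(t,\xi)-f(s,\xi)|\le K|t-s|\big(1+f(s,\xi)\big),\qquad \omega_g(s,t)\le K|t-s| .
\]
\item[(b)] There are $\kappa,R>0$ such that, for a.e.~$t$, we have $D_\xi^2f(t,\xi)\ge\kappa|\xi|^{-2}\,\mathrm{Id}$ in the sense of distributions on $\{|\xi|>R\}$. Further, $\omega_g(s,t)\le\omega(|t-s|)$ for a modulus $\omega$ with
\begin{equation}\label{eq:dini}
\int_0^1\omega(\tau)\,\tau^{-3/2}\dtau<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

Part (b) applies to the integrands of \cite{BDT} and admits boundary values that are H\"older continuous in time with any exponent above $\frac12$. In view of \cite{SS} one might hope that part (a) holds for every integrand that is superlinear uniformly in $t$. This is false. In fact, all three moduli of continuity in Theorem~\ref{thm:variants} are optimal.

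\begin{theorem}\label{thm:sharp}
Let $n\ge1$ and let $\omega$ be a modulus. In each of the following cases there are $\Omega$, $T$, an integrand satisfying \eqref{eq:f}, and a datum $g(x,t)=-G(t)$ with the stated properties, for which \eqref{eq:pde} has no Lipschitz solution.
\begin{enumerate}
\item[(a)] If $\omega(\tau)/\tau\to\infty$ as $\tau\downarrow0$: $f$ is independent of time, $|\xi|^2\le f\le|\xi|^2+2$, and $|G(t)-G(s)|\le\omega(|t-s|)$.
\item[(b)] If $\omega(\tau)/\tau\to\infty$ as $\tau\downarrow0$: $G(t)=t$, $|\xi|^2\le f\le|\xi|^2+2$, and $|f(t,\xi)-f(s,\xi)|\le\omega(|t-s|)$.
\item[(c)] If \eqref{eq:dini} fails: $f=\frac12|\xi|^2$ and $|G(t)-G(s)|\le\omega(|t-s|)$.
\end{enumerate}
\end{theorem}

Part (b) also shows that the convexity of $f(t,\cdot)-\lambda(t)\Phi$ in \eqref{eq:main} cannot be replaced by the inequality $f(t,\cdot)\ge\lambda(t)\Phi$. Part (c) is a classical property of the heat equation, included for completeness. We do not claim that our conditions are necessary for each individual time-dependent integrand.

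Let us describe the proof and its sources. Following \cite{BDMS,SS,BDT}, we use minimizing movements under a gradient constraint, and we reduce the gradient bound to the boundary by the classical translation argument. We carry out all estimates at the time-discrete level, so that $f$ never has to be regularized.

The barriers in \cite{BDT} are built from the convex conjugate of $f$, an idea of Cellina \cite{Cellina}, and they touch the datum at a given boundary point for all times. Ours use the conjugate of the restriction of $\Phi$ to a line. Up to an affine function they depend only on the distance to a supporting hyperplane, and they touch the datum at one prescribed time. This is why neither curvature of $\partial\Omega$ nor regularity of the slopes is needed. Translating profiles that reach the boundary value at a prescribed time were used by Andrews and Clutterbuck \cite{AC1} for classical solutions in one space dimension; see \cite{AC2} for higher dimensions.

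For smooth radial integrands $F(|\xi|)$, the absence of asymptotes means $\int^\infty sF''(s)\ds=\infty$. This condition characterizes the smoothing of bounded initial data in \cite{AC1}, and the solvability of the stationary Dirichlet problem on non-convex domains in the work of Beck, Bul\'i\v{c}ek and Maringov\'a \cite{BBM}. A related growth condition for one-dimensional variational problems appears in \cite{CTZ}. For the classical boundary gradient estimates for smooth quasilinear parabolic equations see \cite{Lieberman}.

Section~\ref{sec:prelim} collects auxiliary results. Section~\ref{sec:properties} contains the comparison principle and the relation to variational solutions. The discrete problem and the barriers are introduced in Section~\ref{sec:discrete}, and the gradient bounds are derived in Section~\ref{sec:bounds}. In Section~\ref{sec:existence} we pass to the limit and prove Theorems~\ref{thm:main} and~\ref{thm:variants}. Theorems~\ref{thm:iff} and~\ref{thm:sharp} are proved in Section~\ref{sec:sharp}.

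\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $v(t):=v(\cdot,t)$, and $[v]_{0,1}$ for the Lipschitz constant of a function on $\overline\Omega$. Since $\Omega$ is convex, $[v]_{0,1}=\|Dv\|_{L^\infty(\Omega,\R^n)}$. The one-sided derivatives of a convex or concave function $\varphi$ of one variable are $\varphi'_\pm$, and $\chi_E$ is the characteristic function of a set $E$. For $x_o\in\partial\Omega$, an \emph{inner normal} is a unit vector $\nu$ such that
\begin{equation}\label{eq:d}
d(x):=\nu\cdot(x-x_o)>0\quad\text{for all }x\in\Omega .
\end{equation}
By convexity, every boundary point has an inner normal.

\subsection{Bounded slope condition}

\begin{definition}\label{def:bsc}
A function $U\colon\partial\Omega\to\R$ satisfies the \emph{bounded slope condition} with constant $Q$ if for each $x_o\in\partial\Omega$ there are affine functions $w^\pm_{x_o}$ with $|Dw_{x_o}^\pm|\le Q$ such that $w_{x_o}^-\le U\le w_{x_o}^+$ on $\partial\Omega$, with equality at $x_o$.
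\end{definition}

The next lemma adapts \cite[Lemma 2.3]{BDMS} to moving data.

\begin{lemma}\label{lem:w}
Assume \eqref{eq:g}. Let $x_o\in\partial\Omega$, let $\nu$ be an inner normal at $x_o$, and let $t_o\in[0,T]$. Then there is an affine function $w$ with $w(x_o)=g(x_o,t_o)$, $|Dw|=Q$, $Dw\cdot\nu\ge0$ and
\[
g(x,t)\le w(x)+\omega_g(t,t_o)\quad\text{for all }(x,t)\in\pb .
\]
\end{lemma}

\begin{proof}
Let $w^+_{x_o}$ be the upper affine function for $g(t_o)|_{\partial\Omega}$. Set $w:=w^+_{x_o}+ad$, where $a\ge0$ is the largest number with $|Dw^+_{x_o}+a\nu|\le Q$. Then $|Dw|=Q$ and $Dw\cdot\nu\ge0$, and the asserted inequality holds on the lateral boundary. For $x\in\Omega$, let $y\in\partial\Omega$ lie on the ray from $x$ in direction $-Dw$. Then
\[
u_o(x)\le u_o(y)+Q|x-y|\le w(y)+\omega_g(0,t_o)+Q|x-y|=w(x)+\omega_g(0,t_o).\qedhere
\]
\end{proof}

\subsection{Convex functions without asymptotes}

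\begin{lemma}\label{lem:S}
If $\Phi$ is convex and has no asymptotes, then for $S$ large the first inequality in \eqref{eq:S} holds for all $|\xi|\le Q$ and $|\nu|=1$. If $\Phi$ is superlinear, the same is true for the second inequality.
\end{lemma}

\begin{proof}
For $\varphi(s)=\Phi(\xi+s\nu)$ and $s\ge0$ put
\[
B(s):=\varphi(0)-\varphi(s)+s\varphi_+'(s),\qquad \Delta(s):=\varphi(0)-2\varphi(\tfrac s2)+\varphi(s).
\]
By convexity, $\Delta$ is non-decreasing and $0\le B(\frac s2)\le\Delta(s)\le B(s)$. Suppose that $\Delta\le C$ for some pair $(\xi,\nu)$. Then $B\le C$. The quotient $(\varphi(s)-\varphi(0))/s$ has derivative $B(s)/s^2$ a.e. It therefore has a finite limit $a$ as $s\to\infty$, from which it differs by at most $C/s$. Hence $\varphi(s)-as$ is bounded on $[0,\infty)$. Since
\[
2\varphi(\tfrac s2)-\Phi(2\xi)\le\Phi(s\nu)\le\tfrac12\varphi(2s)+\tfrac12\Phi(-\xi),
\]
so is $\Phi(s\nu)-as$, a contradiction.

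Thus the sets $\{(\xi,\nu):\Delta(S)>\|\lambda\|_{L^1}\}$ cover the compact set $\{|\xi|\le Q,\ |\nu|=1\}$. They are open and increase with $S$, so one of them contains it. This proves the first claim. The second follows from $\varphi_+'(S)-\varphi'_-(0)\ge\frac1S(\varphi(S)-\varphi(0))-(\varphi(1)-\varphi(0))$.
\end{proof}

\subsection{Dominating functions and subgradients}
For $M>0$ set
\[
\gamma_M(t):=1+2\max_{|\xi|\le M+1}|f(t,\xi)| .
\]
As observed in \cite{SS}, \eqref{eq:f} implies $\gamma_M\in L^1(0,T)$. Indeed, $f(t,\cdot)$ is bounded above on a ball by its values at the vertices of a surrounding simplex, and $f(t,\xi)\ge2f(t,0)-f(t,-\xi)$. Every subgradient of $f(t,\cdot)$ at a point $|\xi|\le M$ has norm at most $\gamma_M(t)$.

If $\zeta\ge0$ is bounded and measurable, then $W\mapsto\iint_{\Omega_T}\zeta f(t,W)\dx\dt$ is convex and $L^2$-continuous on $\{\|W\|_{L^\infty}\le M\}$. It is therefore weakly$^*$ lower semicontinuous on this set.

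\begin{lemma}\label{lem:flux}
Let $I\subset[0,T]$ be an interval and $W\in L^\infty(\Omega\times I,\R^n)$. Let $\ell$ be a linear functional on a subspace $X\subset L^\infty(\Omega\times I,\R^n)$ such that
\[
\ell(V)\le \mathcal P(V):=\lim_{s\downarrow0}\frac1s\iint_{\Omega\times I}f(t,W+sV)-f(t,W)\dx\dt\quad\text{for all }V\in X.
\]
Then there is an integrable $\sigma$ with $\sigma\in\partial_\xi f(t,W)$ a.e.~and $\ell(V)=\iint_{\Omega\times I}\sigma\cdot V\dx\dt$ for all $V\in X$.
\end{lemma}

\begin{proof}
Let $M\ge\|W\|_{L^\infty}$. By dominated convergence, $\mathcal P(V)$ is the integral of the directional derivative of $f(t,\cdot)$ at $W$ in direction $V$. So $\mathcal P$ is sublinear and $|\mathcal P(V)|\le\iint\gamma_M|V|\dx\dt$. By the Hahn-Banach theorem, $\ell$ extends to all bounded vector fields with $\ell\le\mathcal P$. The extension is continuous in the norm of $L^1(\gamma_M\dx\dt)$, so it is represented by some $\sigma$ with $|\sigma|\le\gamma_M$. For $V=\chi_E(\xi-W)$, with $E$ measurable and $\xi\in\mathbb Q^n$, we obtain
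\[
\iint_E\sigma\cdot(\xi-W)\dx\dt\le\iint_Ef(t,\xi)-f(t,W)\dx\dt .
\]
Hence $\sigma\in\partial_\xi f(t,W)$ a.e.
\end{proof}

\subsection{A chain rule}

\begin{lemma}\label{lem:chain}
Let $v\in C^0(\overline{\Omega_T})$ satisfy $Dv\in L^\infty(\Omega_T,\R^n)$ and $\partial_tv=\Div z+\alpha$, where $z$ and $\alpha$ are integrable on $\Omega_T$. Let $\Theta\in C^2(\R)$, and let $\zeta$ be Lipschitz with compact support in $\Omega$. Then for all $\tau\in(0,T]$
\[
\int_\Omega\zeta\big[\Theta(v(\tau))-\Theta(v(0))\big]\dx=\iint_{\Omega_\tau}\alpha\zeta\Theta'(v)-z\cdot D\big(\zeta\Theta'(v)\big)\dx\dt .
\]
If $\Theta'(v)=0$ on $\partial\Omega\times[0,T]$, this also holds for $\zeta\equiv1$.
\end{lemma}

\begin{proof}
The identity holds for the spatial mollifications $v_\epsilon,z_\epsilon,\alpha_\epsilon$, because $\partial_tv_\epsilon$ is integrable near the support of $\zeta$. There $v_\epsilon\to v$ uniformly, $Dv_\epsilon\to Dv$ boundedly a.e., and $(z_\epsilon,\alpha_\epsilon)\to(z,\alpha)$ in $L^1$. So we may pass to the limit.

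For the last claim take $\zeta=\min\{1,(\dist(\cdot,\partial\Omega)/\epsilon-1)_+\}$. Since $|\Theta'(v)|\le C\dist(\cdot,\partial\Omega)$, the functions $\Theta'(v)D\zeta$ are uniformly bounded and tend to zero pointwise as $\epsilon\downarrow0$. We conclude by dominated convergence.
\end{proof}

\section{Properties of Lipschitz solutions}\label{sec:properties}

\subsection{Comparison principle}

\begin{lemma}\label{lem:comparison}
Let $u$ be a Lipschitz solution with flux $\sigma$, and let $v,z,\alpha$ be as in Lemma~\ref{lem:chain}. Assume that $\alpha\le0$ and $(z-\sigma)\cdot(Dv-Du)\ge0$ a.e., and that $v\le u$ on $\pb$. Then $v\le u$ in $\overline{\Omega_T}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:chain} for $v-u$, with $\Theta(s)=s_+^3$ and $\zeta\equiv1$, gives $\int_\Omega(v-u)_+^3(\tau)\dx\le0$ for every $\tau$.
\end{proof}

The monotonicity assumption holds whenever $z\in\partial_\xi f(t,Dv)$. In particular, Lipschitz solutions are unique.

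\subsection{Variational solutions}
Let $K_g^\infty$ be the class of all $v\in L^\infty(\Omega_T)\cap C^0([0,T];L^2(\Omega))$ with bounded spatial gradient and $v=g$ on the lateral boundary. Such functions are continuous on $\overline{\Omega_T}$, since their time slices are equi-Lipschitz and depend continuously on $t$ in $L^2(\Omega)$. Following \cite{LT,SS}, we call $u\in K^\infty_g$ a \emph{variational solution} if
\begin{align}
\iint_{\Omega_\tau}f(t,Du)\dx\dt&\le\iint_{\Omega_\tau}\partial_tv(v-u)+f(t,Dv)\dx\dt\label{eq:varineq}\\
&\quad+\tfrac12\|v(0)-u_o\|^2_{L^2(\Omega)}-\tfrac12\|(v-u)(\tau)\|^2_{L^2(\Omega)}\nonumber
\end{align}
holds for $\tau=T$ and all $v\in K_g^\infty$ with $\partial_tv\in L^2(\Omega_T)$.

\begin{lemma}\label{lem:variational}
A Lipschitz solution satisfies \eqref{eq:varineq} for all such $v$ and all $\tau\in(0,T]$. Conversely, suppose that there is $\bar g\in K_g^\infty$ with $\partial_t\bar g\in L^2(\Omega_T)$ and $\bar g(0)=u_o$. Then every variational solution is a Lipschitz solution.
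\end{lemma}

\begin{proof}
For the first claim, apply Lemma~\ref{lem:chain} to $u-v$ with $z=\sigma$, $\alpha=-\partial_tv$, $\Theta(s)=\frac12s^2$ and $\zeta\equiv1$. Then use $\sigma\cdot(Dv-Du)\le f(t,Dv)-f(t,Du)$.

For the converse, put $v_h(t):=\bar g(t)+\frac1h\int_0^te^{(s-t)/h}(u-\bar g)(s)\ds$. Then $v_h\in K_g^\infty$, $v_h(0)=u_o$ and $\partial_tv_h=\partial_t\bar g+\frac1h(u-v_h)$. Hence $\partial_tv_h(v_h-u)\le\partial_t\bar g\,(v_h-u)$. As $h\downarrow0$, we have $v_h\to u$ and $Dv_h\to Du$ in $L^2$, with uniformly bounded gradients. We insert $v=v_h+s\zeta$ in \eqref{eq:varineq}, where $s>0$ and $\zeta\in C_0^\infty(\Omega\times[0,T))$, and discard the last term. Integrating by parts in time and letting $h\downarrow0$, we find
\[
\iint_{\Omega_T}u\,\partial_t\zeta\dx\dt+\int_\Omega u_o\zeta(0)\dx\le\frac1s\iint_{\Omega_T}f(t,Du+sD\zeta)-f(t,Du)\dx\dt .
\]
Since $\zeta$ is determined by $D\zeta$, Lemma~\ref{lem:flux} shows that the left-hand side equals $\iint_{\Omega_T}\sigma\cdot D\zeta\dx\dt$ for some $\sigma\in\partial_\xi f(t,Du)$. Thus $\partial_tu=\Div\sigma$ and $u(0)=u_o$.
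\end{proof}

\section{The gradient constrained problem in discrete time}\label{sec:discrete}

In this section we assume only \eqref{eq:f} and \eqref{eq:g}.

\subsection{A sequence of minimizers}
Fix $L\ge Q$ and $m\in\N$, and set $h:=T/m$ and $t_i:=ih$. For $i=1,\dots,m$ define
\[
F_i(\xi):=\int_{t_{i-1}}^{t_i}f(t,\xi)\dt,\qquad
\mathcal A_i:=\big\{v\in C^{0,1}(\overline\Omega):[v]_{0,1}\le L,\ v=g(t_i)\text{ on }\partial\Omega\big\}.
\]
The class $\mathcal A_i$ is convex and compact in $C^0(\overline\Omega)$. It is not empty, because it contains the infimum of the upper affine functions for $g(t_i)|_{\partial\Omega}$. Starting with $u_0:=u_o$, let $u_i$ minimize
\[
J_i[v]:=\int_\Omega F_i(Dv)+\tfrac12|v-u_{i-1}|^2\dx
\]
in $\mathcal A_i$. The minimizer exists and is unique, since $J_i$ is lower semicontinuous and strictly convex.

\subsection{Barriers}
Let $b$ be $L$-Lipschitz with $b\ge g(t_i)$ on $\partial\Omega$, and extend $\zeta:=(u_i-b)_+$ by zero to a Lipschitz function on $\R^n$. Then $u_i-\zeta=\min\{u_i,b\}\in\mathcal A_i$. The inequality $J_i[u_i]\le J_i[u_i-\zeta]$ reads
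\begin{equation}\label{eq:test}
\int_\Omega F_i(Db+D\zeta)-F_i(Db)+(b-u_{i-1})\zeta+\tfrac12\zeta^2\dx\le0 .
\end{equation}

\begin{lemma}\label{lem:affine}
Let $w$ be affine with $|Dw|\le L$. If $g(t_i)\le w$ on $\partial\Omega$ and $u_{i-1}\le w$ in $\Omega$, then $u_i\le w$ in $\Omega$.
\end{lemma}

\begin{proof}
Take $b=w$ in \eqref{eq:test}. By Jensen's inequality, $\int_\Omega F_i(Dw+D\zeta)-F_i(Dw)\dx\ge0$. Hence $\zeta=0$.
\end{proof}

Now let $\varphi\colon\R\to\R$ be convex, $S\ge0$ and $q\in\partial\varphi(S)$. The \emph{profile} of $(\varphi,S,q)$ is
\begin{equation}\label{eq:profile}
\psi(r):=\min_{s\ge0}\big[sr+\varphi(s)-\varphi(S)-q(s-S)\big],\qquad r\ge0 .
\end{equation}
Its \emph{height} and \emph{width} are
\[
B:=\varphi(0)-\varphi(S)+qS\qquad\text{and}\qquad r_*:=q-\varphi_-'(0).
\]
The bracket in \eqref{eq:profile} is non-negative for $s\ge0$ and non-decreasing for $s\ge S$, so the minimum is attained in $[0,S]$. Hence $\psi$ is concave and $S$-Lipschitz, and $0\le\psi(r)\le Sr$. At a point of differentiability, the minimizing $s$ equals $\psi'(r)$. For $r\ge r_*$ the bracket is non-decreasing on $[0,\infty)$. For $r<r_*$ it is non-increasing on $(-\infty,0]$, so that the constraint $s\ge0$ can be dropped. Therefore
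\begin{equation}\label{eq:psi}
\psi=B\ \text{ on }[r_*,\infty),\qquad q-r\in\partial\varphi(\psi'(r))\ \text{ for a.e. }r\in(0,r_*).
\end{equation}

The following lemma is the basis of all our gradient estimates.

\begin{lemma}\label{lem:barrier}
Let $\nu$ and $d$ be as in \eqref{eq:d}, and let $\psi$ be the profile of $(\varphi,S,q)$. Let $\mu\ge0$, and let $w$ be affine with $|Dw|+S\le L$. Assume that
\begin{enumerate}
\item[(i)] $s\mapsto F_i(Dw+s\nu)-\mu\varphi(s)$ is convex on $\R$;
\item[(ii)] $g(t_i)\le w$ on $\partial\Omega$, and $u_{i-1}\le w+\psi(d)+\mu$ in $\Omega$;
\item[(iii)] $u_i\le w+B$ in $\Omega$, or $r_*\ge\diam\Omega$.
\end{enumerate}
Then $u_i\le w+\psi(d)$ in $\Omega$.
\end{lemma}

\begin{proof}
We use \eqref{eq:test} with $b:=w+\psi(d)$. By (iii) and \eqref{eq:psi}, $\zeta$ vanishes outside the slab $\{0<d<r_*\}$. Thus
\[
a(r):=\int_{\{d=r\}}\zeta\,\mathrm d\mathcal H^{n-1}
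\]
is a non-negative Lipschitz function with $a(0)=a(r_*)=0$. Let $\widetilde\varphi$ be the convex function in (i), and put
\[
p(r):=\mu(q-r)+\widetilde\varphi_+'\big(\psi_+'(r)\big),\qquad 0<r<r_* .
\]
Since $\psi$ is concave and Lipschitz, $p(r)+\mu r$ is bounded and non-increasing.

By \eqref{eq:psi}, for a.e.~$r\in(0,r_*)$ the number $p(r)$ is a subgradient of $s\mapsto F_i(Dw+s\nu)$ at $s=\psi'(r)$. By the chain rule for subdifferentials, $p(r)=\eta\cdot\nu$ for some $\eta\in\partial F_i(Dw+\psi'(r)\nu)$. On the hyperplane $\{d=r\}$ the gradient $Db=Dw+\psi'(r)\nu$ is constant, and the tangential derivatives of $\zeta$ have integral zero. Hence, for a.e.~$r$,
\[
\int_{\{d=r\}}F_i(Db+D\zeta)-F_i(Db)\,\mathrm d\mathcal H^{n-1}\ge\eta\cdot\int_{\{d=r\}}D\zeta\,\mathrm d\mathcal H^{n-1}=p(r)a'(r).
\]
We integrate in $r$ and then by parts, and obtain
\[
\int_\Omega F_i(Db+D\zeta)-F_i(Db)\dx\ge\int_0^{r_*}pa'\dr\ge\mu\int_0^{r_*}a\dr=\mu\int_\Omega\zeta\dx .
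\]
Now \eqref{eq:test} gives $\int_\Omega(b+\mu-u_{i-1})\zeta+\frac12\zeta^2\dx\le0$. By (ii), $\zeta=0$.
\end{proof}

\subsection{Reduction to the boundary}

\begin{lemma}\label{lem:reduction}
Let $M\ge Q$. Suppose that $|u_j(x)-u_j(x_o)|\le M|x-x_o|$ for all $x\in\overline\Omega$, $x_o\in\partial\Omega$ and $j=1,\dots,m$. Then $[u_j]_{0,1}\le M$ for $j=0,\dots,m$.
\end{lemma}

\begin{proof}
The claim holds for $j=0$. Assume that it holds for $j-1$, and fix $y\in\R^n$. On $U:=\Omega\cap(\Omega-y)$ set $\zeta:=(u_j-u_j(\cdot+y)-M|y|)_+$. If $x\in\partial U$, then $x$ or $x+y$ lies on $\partial\Omega$, and so $\zeta(x)=0$. Extend $\zeta$ by zero, and let
\[
v_1:=u_j-\zeta,\qquad v_2:=u_j+\zeta(\cdot-y).
\]
For a.e.~$x\in E:=\{\zeta>0\}$ we have $Dv_1(x)=Du_j(x+y)$ and $Dv_2(x+y)=Du_j(x)$. Outside $E$ and $E+y$, respectively, the gradients agree a.e.~with $Du_j$. Thus $v_1,v_2\in\mathcal A_j$, and the gradient terms cancel in
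\begin{align*}
J_j[v_1]&+J_j[v_2]-2J_j[u_j]\\
&=\int_E\zeta^2-\zeta\big[(u_j-u_{j-1})(x)-(u_j-u_{j-1})(x+y)\big]\dx .
\end{align*}
The bracket is at least $\zeta$, because $[u_{j-1}]_{0,1}\le M$. So $v_1$ and $v_2$ are minimizers as well, and uniqueness gives $\zeta=0$.
\end{proof}

\section{Uniform gradient bounds}\label{sec:bounds}

\begin{proposition}\label{prop:bound}
Under the assumptions of Theorem~\ref{thm:main} or Theorem~\ref{thm:variants} there is $M\ge Q$ such that, for $L:=M+1$ and all sufficiently large $m$,
\[
[u_j]_{0,1}\le M\quad\text{for }j=0,\dots,m .
\]
In the case of Theorem~\ref{thm:main} one can take $M=Q+S$.
\end{proposition}

We begin with a reduction common to all cases. Fix $j\in\{1,\dots,m\}$, a point $x_o\in\partial\Omega$ and an inner normal $\nu$. Let $w$ be given by Lemma~\ref{lem:w} with $t_o=t_j$, and set $\epsilon_i:=\omega_g(t_i,t_j)$. Then
\begin{equation}\label{eq:start}
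u_0\le w+\epsilon_0\ \text{ in }\Omega,\qquad g(t_i)\le w+\epsilon_i\ \text{ on }\partial\Omega .
\end{equation}
By Lemma~\ref{lem:affine} and induction,
\begin{equation}\label{eq:rough}
u_i\le w+\max_{0\le k\le j}\epsilon_k\quad\text{for }0\le i\le j .
\end{equation}
It suffices to prove that
\begin{equation}\label{eq:goal}
u_j\le w+(M-Q)d\quad\text{in }\Omega,
\end{equation}
with $M$ independent of $m$, $j$ and $x_o$. Indeed, \eqref{eq:goal} gives $u_j(x)-u_j(x_o)\le M|x-x_o|$. The functions $-u_i$ are the minimizers for the integrand $f(t,-\xi)$ and the datum $-g$, which satisfy the same hypotheses with the same constants. This gives the lower bound, and Lemma~\ref{lem:reduction} applies.

\subsection{Integrands with a common convex part}
Assume the hypotheses of Theorem~\ref{thm:main}. A number $S$ as in \eqref{eq:S} exists by Lemma~\ref{lem:S}. Let $\varphi(s):=\Phi(Dw+s\nu)$, and let $\psi$ be the profile of $(\varphi,S,\varphi'_+(S))$. With $c_i:=\int_{t_i}^{t_j}\lambda\dt\ge\epsilon_i$ we claim that
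\[
u_i\le w+c_i+\psi(d)\quad\text{for }0\le i\le j .
\]
For $i=0$ this follows from \eqref{eq:start}. For the step from $i-1$ to $i$ we apply Lemma~\ref{lem:barrier} to the affine function $w+c_i$, with $\mu:=c_{i-1}-c_i=\int_{t_{i-1}}^{t_i}\lambda\dt$. Condition (i) follows by integrating the convexity assumption in \eqref{eq:main} over $(t_{i-1},t_i)$. Condition (ii) follows from \eqref{eq:start} and the induction hypothesis. Condition (iii) follows from \eqref{eq:S}, since $u_i\le w+\|\lambda\|_{L^1}$ by \eqref{eq:rough}.

As $c_j=0$ and $\psi(d)\le Sd$, we obtain \eqref{eq:goal} with $M=Q+S$.

\subsection{Superlinear integrands that are Lipschitz in time}
Assume the hypotheses of Theorem~\ref{thm:variants}(a). The profile must now change with $i$, and we have to choose it so that this change is slower than the descent of the barrier.

After adding $1$ to $f$ we have $f\ge1$ and $f(t,\xi)\le(1+K|t-s|)f(s,\xi)$. Put $\varphi_i(s):=\frac1hF_i(Dw+s\nu)$ for $i\ge1$, and $\varphi_0:=\varphi_1$. Then
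\begin{equation}\label{eq:ratio}
1\le\varphi_i\le(1+K|t_i-t_k|)\varphi_k\quad\text{for }0\le i,k\le m .
\end{equation}
Define
\[
\varphi_i^*(p):=\max_{s\ge0}\big(ps-\varphi_i(s)\big),\qquad C_0:=\sup\{f(t,\xi):t\in[0,T],\ |\xi|\le Q+1\}.
\]
Taking $s=0$ and $s=1$ shows that $\varphi_i^*(p)\ge p_+-C_0$. Since $f(t,\cdot)\ge f(0,\cdot)/(1+KT)$ and $f(0,\cdot)$ is superlinear, $\varphi_i^*(p)$ is bounded above in terms of $p$, $f$, $K$, $T$ and $Q$. Set
\[
H:=KT,\qquad N:=16KH^2,\qquad Y_0:=\max\{C_0,N,2KH\},\qquad p_0:=Y_0+C_0 .
\]
Let $Y_1$ be such a uniform upper bound for $\varphi_i^*(e^6p_0)$. We assume $h\le N/(2KY_1)$ and prove \eqref{eq:goal} with $M:=Q+3Y_1^2/N$.

\emph{Step 1: choice of the flux.} We use the argument of Borel's growth lemma. Let $p_{l+1}:=p_l\exp(3N/\varphi_j^*(p_l))$ for $l\ge0$. If $\varphi_j^*(p_{k+1})>2\varphi_j^*(p_k)$ for all $k<l$, then $\varphi_j^*(p_k)\ge2^kY_0$ for $k\le l$. In that case $p_l\le e^6p_0$, and so $2^lY_0\le Y_1$. Hence there is a first $l$ with $\varphi_j^*(p_{l+1})\le2\varphi_j^*(p_l)$. For this $l$ set
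\[
Y:=\varphi_j^*(p_l)\in[Y_0,Y_1],\qquad\delta:=N/Y\le1,\qquad q:=e^\delta p_l\ge1,\qquad\Lambda:=Y/H\ge2K .
\]
Thus $\varphi_j^*(e^{-\delta}q)=Y$ and $\varphi_j^*(e^{2\delta}q)\le2Y$.

Let $k\ge0$ be the smallest index with $K(t_j-t_k)\le\delta$. For $k\le i\le j$, \eqref{eq:ratio} gives $e^{-\delta}\varphi_j\le\varphi_i\le e^\delta\varphi_j$. Therefore
\begin{equation}\label{eq:window}
\varphi_i^*(q)\ge e^\delta\varphi_j^*(e^{-\delta}q)\ge Y,\qquad
\varphi_i^*(e^\delta q)\le e^{-\delta}\varphi_j^*(e^{2\delta}q)\le2Y .
\end{equation}

\emph{Step 2: dependence on $i$.} Let $k\le i\le j$ and $p\le q$, and let $s\ge0$ realize the maximum in $\varphi_i^*(p)$. From $\varphi_i^*(p)\ge-Y$ we get $\varphi_i(s)\le qs+Y$. Then \eqref{eq:window} gives $2Y\ge e^\delta qs-\varphi_i(s)\ge\delta qs-Y$. It follows that
\begin{equation}\label{eq:maximizer}
s\le qs\le3Y^2/N,\qquad\varphi_i(s)\le4Y^2/N .
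\end{equation}
For a neighbouring index $i'=i\pm1$, \eqref{eq:ratio} yields $\varphi_{i'}^*(p)\ge\varphi_i^*(p)-Kh\varphi_i(s)$. Hence
\begin{equation}\label{eq:increment}
|\varphi_i^*(p)-\varphi_{i-1}^*(p)|\le4KhY^2/N=\tfrac14h\Lambda^2\quad\text{for }p\le q,\ k<i\le j .
\end{equation}

\emph{Step 3: comparison.} For $k\le i\le j$ let $S_i$ realize the maximum in $\varphi_i^*(q)$. By \eqref{eq:window} and \eqref{eq:maximizer} we have $0<S_i\le M-Q$, and so $q\in\partial\varphi_i(S_i)$. The profile of $(\varphi_i/\Lambda,S_i,q/\Lambda)$ is
\[
\psi_i(r)=\tfrac1\Lambda\big[\varphi_i^*(q)-\varphi_i^*(q-\Lambda r)\big].
\]
Its height is $(\varphi_i(0)+\varphi_i^*(q))/\Lambda\ge H$, and \eqref{eq:increment} gives $\psi_{i-1}\le\psi_i+\frac12h\Lambda$. With $c_i:=\frac12\Lambda(t_j-t_i)\ge\epsilon_i$ we claim that
\[
u_i\le w+c_i+\psi_i(d)\quad\text{for }k\le i\le j .
\]
Recall that $u_i\le w+H$ by \eqref{eq:rough}. If $k=0$, the claim for $i=k$ follows from \eqref{eq:start}. If $k>0$, then $t_j-t_k>\delta/K-h\ge\delta/(2K)$. In that case $c_k\ge\Lambda\delta/(4K)=4H$, and the claim for $i=k$ holds again.

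The induction step is Lemma~\ref{lem:barrier} for the affine function $w+c_i$, the profile $\psi_i$ and $\mu=h\Lambda$. The function in (i) vanishes, (ii) holds because $c_{i-1}+\psi_{i-1}\le c_i+\psi_i+h\Lambda$, and (iii) holds because the height is at least $H$. Taking $i=j$ gives \eqref{eq:goal}.

\subsection{Boundary values with a Dini modulus}
Assume the hypotheses of Theorem~\ref{thm:variants}(b). Enlarging $Q$ from the outset, we may suppose that $Q\ge R$. We apply the barrier on shorter and shorter time intervals, using the following step.

\begin{lemma}\label{lem:step}
Let $0\le l<j$, $s\ge0$ and $H,\tau>0$. Set $\beta:=H/\sqrt{\kappa\tau}$, define $s'$ by
\[
Q+s'=(Q+s)\exp(\beta^2+2\beta),
\]
and assume $Q+s'\le L$. Let $c_i\ge\epsilon_i$, $l\le i\le j$, be numbers with $c_{i-1}-c_i\le hH/\tau$. Suppose that
\[
u_l\le w+sd+c_l\qquad\text{and}\qquad u_i\le w+sd+c_i+H\ \text{ for }l<i\le j .
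\]
Then $u_i\le w+s'd+c_i$ for $l\le i\le j$.
\end{lemma}

\begin{proof}
Let $\mu:=hH/\tau$. Let $\varphi\in C^1(\R)$ vanish on $(-\infty,0]$ and satisfy $\varphi''(r)=\frac{\kappa\tau}H(Q+s+r)^{-2}$ for $r>0$. Since $|Dw|=Q$ and $Dw\cdot\nu\ge0$, we have
\[
R<|Dw+(s+r)\nu|\le Q+s+r\quad\text{for }r>0 .
\]
By mollification in $\xi$, the lower bound on $D_\xi^2f$ holds along every line segment in $\{|\xi|>R\}$. Therefore $r\mapsto F_i(Dw+(s+r)\nu)-\mu\varphi(r)$ has a non-negative distributional second derivative on $\R$, and so it is convex.

Put $S:=s'-s$ and $y:=\beta^2+2\beta$. The profile $\psi$ of $(\varphi,S,\varphi'(S))$ has height
\[
\int_0^Sr\varphi''(r)\dr=\frac{\kappa\tau}H\big(y-1+e^{-y}\big)\ge\frac{\kappa\tau}H\,\frac{y^2}{2+y}\ge\frac{\kappa\tau}H\beta^2=H .
\]
The first inequality is equivalent to $(2+y)(1+e^{-y})\ge4$, whose left-hand side increases with $y$. Lemma~\ref{lem:barrier}, applied inductively to the affine functions $w+sd+c_i$, now gives $u_i\le w+sd+c_i+\psi(d)\le w+s'd+c_i$.
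\end{proof}

Set $\tau_k:=2^kh$, $H_k:=\omega(\tau_k)$ and $\beta_k:=H_k/\sqrt{\kappa\tau_k}$. Let $N\ge0$ be the smallest integer with $2^N\ge j$, so that $\tau_N\le2T$. Since $\int_{\tau_k}^{2\tau_k}\omega(\tau)\tau^{-3/2}\dtau\ge\frac12H_k\tau_k^{-1/2}$, we have
\[
\sum_{k=0}^N\beta_k\le A:=\frac2{\sqrt\kappa}\int_0^{4T}\omega(\tau)\,\tau^{-3/2}\dtau .
\]
We prove \eqref{eq:goal} with $M:=Q\exp(2A^2+4A)$. Define $s_N:=0$ and
\[
Q+s_k:=(Q+s_{k+1})\exp(\beta_k^2+2\beta_k)\quad\text{for }k=N-1,\dots,0,-1,
\]
where $\beta_{-1}:=\beta_0$. Then $Q+s_k\le M$ for all these $k$. We claim that for $k=N,\dots,0$
\begin{equation}\label{eq:dyadic}
u_i\le w+s_kd+H_k\quad\text{whenever }\max\{0,j-2^k\}\le i\le j .
\end{equation}
For $k=N$ this follows from \eqref{eq:rough}. To pass from $k+1$ to $k$, use Lemma~\ref{lem:step} with $s=s_{k+1}$, $H=H_k$, $\tau=\tau_k$ and
\[
l=\max\{0,j-2^{k+1}\},\qquad c_i=H_k\max\{1,2^{-k}(j-i)\}.
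\]
The concavity of $\omega$ gives $c_i\ge\omega(t_j-t_i)\ge\epsilon_i$ and $H_{k+1}\le2H_k\le c_i+H_k$. The hypothesis on $u_l$ follows from \eqref{eq:start} if $l=0$, and from $c_l=2H_k\ge H_{k+1}$ otherwise. This proves \eqref{eq:dyadic}.

Finally, we apply Lemma~\ref{lem:step} with $l=j-1$, $s=s_0$, $\tau=h$, $H=c_{j-1}=H_0$ and $c_j=0$. It gives $u_j\le w+s_{-1}d$, and hence \eqref{eq:goal}. The proof of Proposition~\ref{prop:bound} is complete. \qed

\section{Existence for the unconstrained problem (Proof of Theorems~\ref{thm:main} and~\ref{thm:variants})}\label{sec:existence}

Uniqueness follows from Lemma~\ref{lem:comparison}, and the assertions on $S$ follow from Lemma~\ref{lem:S}. Let $M$, $L=M+1$ and $m$ be as in Proposition~\ref{prop:bound}. Define $u^{(m)}(0):=u_o$ and $u^{(m)}(t):=u_i$ for $t\in(t_{i-1},t_i]$.

\subsection{The discrete equation}
Let $\zeta$ be Lipschitz with compact support in $\Omega$. Since $[u_i]_{0,1}<L$, we have $u_i+s\zeta\in\mathcal A_i$ for small $s>0$. By minimality,
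\[
\int_\Omega(u_{i-1}-u_i)\zeta\dx\le\lim_{s\downarrow0}\frac1s\int_{t_{i-1}}^{t_i}\int_\Omega f(t,Du_i+sD\zeta)-f(t,Du_i)\dx\dt .
\]
We apply Lemma~\ref{lem:flux} on each time interval. This yields $\sigma^{(m)}\in\partial_\xi f(t,Du^{(m)})$ on $\Omega_T$ such that $|\sigma^{(m)}|\le\gamma_M$ and, for all such $\zeta$,
\begin{equation}\label{eq:EL}
\int_\Omega(u_i-u_{i-1})\zeta\dx=-\int_{t_{i-1}}^{t_i}\int_\Omega\sigma^{(m)}\cdot D\zeta\dx\dt .
\end{equation}

\subsection{Continuity in time and the limit map}
Fix $0\le\zeta\in C_0^\infty(\Omega)$ with integral $1$. For $x\in\overline\Omega$ and $\theta\in(0,1]$, the function $y\mapsto\theta^{-n}\zeta(x+(y-x)/\theta)$ has integral $1$. Its support is a compact subset of $\Omega$ within distance $\theta\diam\Omega$ of $x$. Using it in \eqref{eq:EL} and summing, we get for $i<k$
\[
|u_k(x)-u_i(x)|\le2M\theta\diam\Omega+\frac{\|D\zeta\|_{L^1}}\theta\int_{t_i}^{t_k}\gamma_M\dt .
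\]
We choose $\theta^2=\int_{t_i}^{t_k}\gamma_M\dt\big/\|\gamma_M\|_{L^1}$. The right-hand side is then at most $C(\int_{t_i}^{t_k}\gamma_M\dt)^{1/2}$, with $C$ independent of $m$.

Consequently, the piecewise affine interpolations in time of the $u_i$ are equibounded and equicontinuous, and their uniform distance to $u^{(m)}$ tends to zero. Along a subsequence,
\[
u^{(m)}\to u\ \text{ uniformly},\qquad Du^{(m)}\overset{*}{\rightharpoonup}Du\ \text{ and }\ \frac{\sigma^{(m)}}{\gamma_M}\overset{*}{\rightharpoonup}\frac\sigma{\gamma_M}\ \text{ in }L^\infty(\Omega_T,\R^n).
\]
The limit $u$ is continuous on $\overline{\Omega_T}$, equals $g$ on $\pb$, and satisfies $|Du|\le M$ and
\begin{equation}\label{eq:time}
|u(x,t)-u(x,s)|\le C\Big(\int_s^t\gamma_M(\tau)\dtau\Big)^{1/2}\quad\text{for }s\le t .
\end{equation}
Summing \eqref{eq:EL} and passing to the limit gives $\int_\Omega(u(\tau)-u_o)\zeta\dx=-\iint_{\Omega_\tau}\sigma\cdot D\zeta\dx\dt$ for all $\tau$ and all $\zeta\in C_0^\infty(\Omega)$. Hence $\partial_tu=\Div\sigma$.

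\subsection{Identification of the flux}
We use the standard monotonicity argument. Let $0\le\zeta\in C_0^\infty(\Omega)$. Testing \eqref{eq:EL} with $\zeta u_i$ and using $(u_i-u_{i-1})u_i\ge\frac12(u_i^2-u_{i-1}^2)$, we obtain
\[
\iint_{\Omega_T}\sigma^{(m)}\cdot D(\zeta u^{(m)})\dx\dt\le\tfrac12\int_\Omega\zeta\big(u_o^2-u^{(m)}(T)^2\big)\dx .
\]
By uniform convergence and Lemma~\ref{lem:chain}, the right-hand side tends to $\iint_{\Omega_T}\sigma\cdot D(\zeta u)\dx\dt$. The terms containing $D\zeta$ converge, so
\[
\limsup_{m\to\infty}\iint_{\Omega_T}\zeta\,\sigma^{(m)}\cdot Du^{(m)}\dx\dt\le\iint_{\Omega_T}\zeta\,\sigma\cdot Du\dx\dt .
\]
For $W\in L^\infty(\Omega_T,\R^n)$ we have $f(t,W)\ge f(t,Du^{(m)})+\sigma^{(m)}\cdot(W-Du^{(m)})$. We multiply by $\zeta$, integrate, and pass to the limit using lower semicontinuity and the last display. This gives
\[
\iint_{\Omega_T}\zeta\big[f(t,W)-f(t,Du)-\sigma\cdot(W-Du)\big]\dx\dt\ge0 .
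\]
Choosing $W=Du+\chi_E(\xi-Du)$, with $E$ measurable and $\xi\in\mathbb Q^n$, shows that $\sigma\in\partial_\xi f(t,Du)$ a.e. Thus $u$ is a Lipschitz solution with $|Du|\le M$. \qed

\section{Optimality (Proof of Theorems~\ref{thm:iff} and~\ref{thm:sharp})}\label{sec:sharp}

All data constructed in this section are constant in space, so they satisfy \eqref{eq:g} for every $Q>0$.

\subsection{Proof of Theorem~\ref{thm:iff}}
Theorem~\ref{thm:main} with $\lambda=K$ and $\Phi=f/K$ shows that (i) implies (ii), and (iii) is a special case of (ii). It remains to show that (iii) fails if $f$ has an asymptote.

Let $f(s\nu)-as$ be bounded on $[0,\infty)$. Being convex, this function is non-increasing on $\R$ and bounded below by some constant $c$. By the Hahn-Banach theorem, the function $s\nu\mapsto as+c$ on $\R\nu$ extends to an affine minorant of $f$ on $\R^n$. Subtracting it from $f$ does not change the Lipschitz solutions. So we may assume that
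\[
f\ge0\qquad\text{and}\qquad f(s\nu)\le f(0)\ \text{ for }s\ge0 .
\]
Let $\Omega$ be a unit cube having a face with inner normal $\nu$, and let $x_o$ be the centre of that face. Choose $\theta\in(0,1]$ with $\theta\max_{|\xi|\le8}f(\xi)\le\frac14$, and set $\Lambda:=4n/\theta$. Suppose that $u$ is a Lipschitz solution for $g=-\Lambda t$, with flux $\sigma$.

For $0<\epsilon<\frac14$ let $y:=x_o+\epsilon\nu$ and $L:=\max\{8,1/\epsilon,\|Du\|_{L^\infty}\}$. We use a truncated version of Cellina's comparison function \cite{Cellina}:
\[
V(x):=\min_{|\xi|\le L}\big[\xi\cdot(x-y)+\theta f(\xi)\big],\qquad v(x,t):=V(x)-\theta f(0)-\frac{nt}\theta .
\]
With $z(x):=(y-x)/\theta$ we have $\partial_tv=\Div z$. Where $V$ is differentiable, the minimum is attained at $\xi=DV(x)$. Hence $f(\xi)\ge f(Dv)+z\cdot(\xi-Dv)$ for all $|\xi|\le L$. Taking $\xi=Du$ and using $\sigma\in\partial f(Du)$, we get $(z-\sigma)\cdot(Dv-Du)\ge0$.

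Next we check the boundary values. The choice $\xi=0$ gives $v(\cdot,0)\le0$. On the face containing $x_o$, the choice $\xi=L\nu$ gives $v\le-L\epsilon\le-1$. On the other faces $|x-y|\ge\frac14$, and the choice $\xi=-8(x-y)/|x-y|$ gives $v\le-2+\frac14$. Thus $v\le u$ on the parabolic boundary of $\Omega\times(0,1/\Lambda)$. Since $V(y)\ge0$, Lemma~\ref{lem:comparison} yields
\[
u(x_o+\epsilon\nu,1/\Lambda)\ge-\theta f(0)-\tfrac14\ge-\tfrac12 .
\]
Letting $\epsilon\downarrow0$ contradicts $u(x_o,1/\Lambda)=-1$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}(a) and (b)}
Write $x=(x_1,x')$ and let $\Omega:=(0,1)\times\{|x'|<1\}$. For $n=1$, all terms involving $x'$ or $\xi'$ are omitted.

Let $P$ be the piecewise affine interpolation of $s^2$ at the integers, so that $\partial P(k)=[2k-1,2k+1]$ for $k\in\mathbb Z$. The function $P_o(s):=P(s)-s^2$ is $1$-periodic and $1$-Lipschitz, with values in $[0,\frac14]$. For a function $\beta(t)$ specified below, set
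\[
f(t,\xi):=\xi_1^2+P_o(\xi_1+\beta(t))+\max\{1,|\xi'|^2\}.
\]
The first two terms add up to $P(\xi_1+\beta)-2\beta\xi_1-\beta^2$, so $f(t,\cdot)$ is convex. Moreover, $|\xi|^2\le f\le|\xi|^2+2$ and $|f(t,\xi)-f(s,\xi)|\le|\beta(t)-\beta(s)|$.

\emph{Step 1: the data.} Let $\rho_0:=\frac14$. Given $\rho_k$, put $\Lambda_k:=2\rho_k^{-2}$. Since $\omega(\tau)/\tau\to\infty$, we can choose $\tau_k\in(0,\rho_k]$ such that
\[
\Lambda_k\tau\le2^{-k-1}\omega(\tau)\quad\text{for }0\le\tau\le\tau_k .
\]
Then set $\rho_{k+1}:=\tau_k/2$. Let $t_k:=\sum_{l<k}\tau_l$ and $T:=\sum_{l\ge0}\tau_l\le\frac12$. Define an absolutely continuous function $\Gamma$ by $\Gamma(0)=0$ and $\Gamma'=\Lambda_k$ on $(t_k,t_{k+1})$. For $s<t$,
\[
0\le\Gamma(t)-\Gamma(s)=\sum_{k\ge0}\Lambda_k\big|(s,t)\cap(t_k,t_{k+1})\big|\le\omega(t-s).
\]
In case (a) take $G=\Gamma$ and $\beta=0$. In case (b) take $G(t)=t$ and $\beta=\Gamma$. In both cases
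\begin{equation}\label{eq:push}
1+\frac2{\rho_k}\chi_{\{x_1>\rho_k\}}\le G'(t)+\beta'(t)x_1\quad\text{for }t\in(t_k,t_{k+1}),\ x_1\in(0,1).
\end{equation}

\emph{Step 2: subsolutions.} For $r\in[0,1]$ define
\[
U_k(r):=kr-\sum_{l\ge2}(r-l\rho_k)_+,\qquad p_k(r):=2k+1-\frac2{\rho_k}(r-\rho_k)_+ .
\]
On $\Omega\times[t_k,t_{k+1}]$ let
\begin{align*}
v_k(x,t)&:=U_k(x_1)+\min\{x_1,t-t_k\}-\beta(t)x_1-G(t)-|x'|,\\
z_k(x,t)&:=\big(p_k(x_1)-2\beta(t),0,\dots,0\big).
\end{align*}
For $x_1<\rho_k$, the quantity $\partial_{x_1}v_k+\beta$ equals $k+1$ or $k$, and $p_k=2k+1$ lies in both $\partial P(k+1)$ and $\partial P(k)$. For $(l+1)\rho_k<x_1<(l+2)\rho_k$ with $l\ge0$, it equals $k-l$, because $t-t_k\le\rho_k$. There $p_k\in[2(k-l)-1,2(k-l)+1]=\partial P(k-l)$. Also $|D_{x'}v_k|=1$, and $0$ is a subgradient of $\max\{1,|\xi'|^2\}$ on the unit sphere. Therefore $z_k\in\partial_\xi f(t,Dv_k)$ a.e. By \eqref{eq:push}, $\partial_tv_k-\Div z_k\le0$.

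\emph{Step 3: comparison.} We have $2\rho_{k+1}=\tau_k$ and $(l+1)\rho_{k+1}\le l\rho_k$ for $l\ge2$. Hence
\[
\sum_{l\ge2}(r-l\rho_{k+1})_+\ge(r-\tau_k)_++\sum_{l\ge2}(r-l\rho_k)_+,
\]
which means that
\begin{equation}\label{eq:nested}
U_{k+1}(r)\le U_k(r)+\min\{r,\tau_k\}.
\end{equation}
In particular, $U_k(r)+\min\{r,\tau_k\}\le U_0(r)+\frac12$ for all $k$. Since $U_k(0)=0$, $U_0\le0$, $U_0(1)=-\frac34$ and $\beta\ge0$, it follows that $v_k\le-G$ on the lateral boundary. Further, $v_0(\cdot,0)\le0$, and \eqref{eq:nested} gives $v_{k+1}\le v_k$ at time $t_{k+1}$.

Suppose that $u$ is a Lipschitz solution. Lemma~\ref{lem:comparison} and induction give $u\ge v_k$ on $\Omega\times[t_k,t_{k+1}]$ for every $k$. Consequently
\[
u\big((\rho_k,0),t_k\big)-u\big((0,0),t_k\big)\ge\big(k-\beta(T)\big)\rho_k\quad\text{for all }k .
\]
This is impossible, since all time slices of $u$ are $\|Du\|_{L^\infty}$-Lipschitz. \qed

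\subsection{Proof of Theorem~\ref{thm:sharp}(c)}
Let $\Omega=(0,1)^n$, $T=1$ and $g(x,t)=\omega(1-t)$. As $\omega$ is subadditive, $g$ has modulus $\omega$ in time. A Lipschitz solution is continuous and solves the heat equation. By Duhamel's formula,
\[
u(x,1)=\int_0^1\omega'(\tau)\prod_{i=1}^nZ(x_i,\tau)\dtau,\qquad Z(r,\tau):=\frac4\pi\sum_{k\ge1\text{ odd}}\frac{e^{-k^2\pi^2\tau}}k\sin(k\pi r).
\]
Here $Z\ge0$ solves the heat equation on $(0,1)$ with initial value $1$ and boundary values $0$. For some $c>0$ and all $\tau\in(0,1]$ we have $Z(\frac12,\tau)\ge c$ and $\partial_rZ(0,\tau)=4\sum_{k\text{ odd}}e^{-k^2\pi^2\tau}\ge c\tau^{-1/2}$. Fatou's lemma and Fubini's theorem give
\[
\liminf_{r\downarrow0}\frac{u\big((r,\frac12,\dots,\frac12),1\big)}r\ge c^n\int_0^1\frac{\omega'(\tau)}{\tau^{1/2}}\dtau\ge\frac{c^n}2\int_0^1\frac{\omega(\tau)}{\tau^{3/2}}\dtau=\infty .
\]
Since $u(\cdot,1)=0$ on $\partial\Omega$, this contradicts the Lipschitz continuity of $u(\cdot,1)$. \qed

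\end{document}
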